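\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ber}{Ber}
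\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\ch}{ch}

\title[The super Mumford form and factorization]
{The Super Mumford Form is Determined by Factorization in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that holomorphy and factorization at Neveu--Schwarz nodes determine the
super Mumford form in every genus $g\geq2$ and for both spin parities. Either
type of node, separating or non-separating, determines it up to a constant on
each component. The two together leave only the sign given by the Arf invariant.
In contrast with the bosonic case, holomorphy on the smooth locus is not enough.
\end{abstract}

\maketitle

\section{Introduction}

A super Riemann surface is a complex supermanifold of dimension $1|1$ with a
superconformal structure \cite{WittenNotes}. The compact ones of genus $g\geq2$
form a smooth superstack $\M_g$ of dimension $3g-3\,|\,2g-2$. It has two
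components $\M_g^\pm$, according to the parity of the underlying spin structure.
Its Berezinian of cotangent vectors is isomorphic to the fifth power of the super
analogue of the Hodge line bundle \cite{Voronov,RSV}. The section $\Psi_g$ which
realizes this isomorphism is the \emph{super Mumford form}. It is the holomorphic
half of the genus $g$ superstring measure.

For the bosonic string, the corresponding section is characterized by holomorphy
\cite{Mumford,BK}. Indeed, the quotient of two trivializations is a holomorphic
function on $M_g$, and for $g\geq3$ such a function is constant. This argument is
not available for the superstring, because a supermanifold, even a compact one,
can have non-zero nilpotent functions. Witten determined the superstring vacuum
measure by holomorphy in genera one and two, and asked whether methods of this
kind apply in higher genus \cite[Section~1]{WittenMeasures}. His genus-two
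argument passes through a projection onto the moduli stack of spin curves, and
for $g\geq3$ there is no such projection \cite{DW,CDN}. The first question is
therefore one of uniqueness, to be posed on supermoduli space itself: is $\Psi_g$
singled out by holomorphy and by its behaviour under degeneration?

In this paper we show that it is, in every genus. Let $\Mb_g$ be the moduli stack
of stable supercurves, and let $\cK_g$ be the line bundle on $\Mb_g$ which is
trivialized by $\Psi_g$. Gluing two Neveu--Schwarz (NS) punctures gives morphisms
\[
 \gamma:\M_{g,1}\times\M_{h,1}\longrightarrow\Mb_{g+h},
 \qquad
 \nu:\M_{g,2}\longrightarrow\Mb_{g+1}.
\]
By a theorem of Felder--Kazhdan--Polishchuk \cite{FKP}, recalled in
Section~\ref{sec:mumford}, the super Mumford forms satisfy the factorization
identities $\gamma^*\Psi_{g+h}=\Psi_g\boxtimes\Psi_h$ and
$\nu^*\Psi_{g+1}=\Psi_g$.

\begin{theorem}[Main theorem]\label{thm:main}
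Let $g\geq2$, let $\eps\in\{+,-\}$, and let $s_g$ be a holomorphic section of
$\cK_g$ over $\M_g^\eps$.
\begin{enumerate}
\item Let $h\geq3$ and $\eta\in\{+,-\}$. Let $s_h$ be a holomorphic section of
$\cK_h$ over $\M_h^\eta$ with non-zero bosonic reduction. Suppose that
\[
 \gamma^*s_{g+h}=s_g\boxtimes s_h
\]
for a holomorphic section $s_{g+h}$ of $\cK_{g+h}$ on an open neighbourhood of
$\gamma(\M_{g,1}^\eps\times\M_{h,1}^\eta)$. Then $s_g$ is a constant multiple of
$\Psi_g$.
\item Suppose that there are holomorphic sections $s_k$ of $\cK_k$ over
$\Mb_k^\eps$, for $g<k\leq g+3$, such that
\[
 \nu^*s_{k+1}=s_k\qquad(k=g,\,g+1,\,g+2).
\]
Then $s_g$ is a constant multiple of $\Psi_g$.
\item For every $g\geq2$, there is a nowhere vanishing holomorphic section of
$\cK_g$ over $\M_g^+$ which has the same bosonic reduction as $\Psi_g$ and is not
a constant multiple of it.
\end{enumerate}
\end{theorem}

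\begin{corollary}\label{cor:main}
There are exactly two non-zero sequences $(s_g)_{g\geq2}$ of holomorphic sections
$s_g\in H^0(\Mb_g,\cK_g)$ which satisfy both factorization identities. One is
$(\Psi_g)$. The other is obtained from it by changing the sign on all the odd
components.
\end{corollary}

The theorem rests on a statement about functions, which allows any number of NS
and Ramond punctures (Theorem~\ref{thm:constant}). It says that a holomorphic
function on compactified supermoduli space is locally constant on the locus of
supercurves with a fixed bosonic tail of genus at least three. In particular,
\emph{every} trivialization of $\cK_{g+3}$ restricts to a multiple of $\Psi_g$ on
such a locus. Thus the form in genus $g$ is constrained by the higher genera. We
do not decide whether $H^0(\Mb_g^\eps,\cO)=\C$ for each individual $g$, and the
proof does not require it.

The closest earlier uniqueness results concern modular forms on the bosonic
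moduli space. D'Hoker--Phong \cite{DHP} proposed to determine the measure, after
integration over the odd moduli, by holomorphy, modularity and factorization.
Solutions of a modified form of their conditions were found in
\cite{CDG,Grushevsky}, and uniqueness in genus three was proved in \cite{DG}.
These results do not control the dependence on the odd moduli. On supermoduli
space, $\Psi_g$ has been studied through a different condition, namely invariance
under the Neveu--Schwarz algebra \cite{Manin,Maxwell,MV}. We assume no such
invariance. For the quotient of two solutions we derive it from factorization.

The proof has three steps. First, we attach to a supercurve $X$ a tail moving in
a compact family, and expand a function $f$ in the smoothing parameter $q$ of the
node. Next, we show that the coefficients of $q$ and $q^2$ give an affine and a
projective connection on the tail, each multiplied by a derivative of $f$ with
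respect to $X$. The compact family carries neither kind of connection, so both
derivatives vanish. Finally, we show that these two derivatives generate all the
others.

Compact test families were used to detect obstructions on supermoduli space by
Donagi--Witten \cite{DW}, and were placed in the separating NS boundary by
Corr\^ea--Noja \cite{CN}. For ordinary curves, the effect of a change of
coordinates on plumbing is described by Polishchuk \cite{Polishchuk}. From the
viewpoint of Friedan--Shenker \cite{FS}, a factorizing system of functions is a
partition function of central charge zero. Our second-order obstruction is then a
geometric counterpart of the singular stress-tensor term in operator products at
central charge zero \cite{Gurarie}.

Section~\ref{sec:mumford} fixes the notation and states the factorization
identities. Section~\ref{sec:family} provides the compact test family.
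Section~\ref{sec:plumbing} contains the plumbing computation, which is applied to
functions in Section~\ref{sec:constant}. Section~\ref{sec:nilpotent} constructs a
nilpotent function on $\M_g^+$. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}.

\section{The super Mumford form and its boundary values}\label{sec:mumford}

We work over $\C$, in the analytic category.

\subsection{Stable supercurves and gluing}

Let $\Mb_{g,n,r}$ be the stack of stable supercurves of genus $g$ with $n$ NS
punctures and $r$ Ramond punctures. It is a smooth and proper Deligne--Mumford
superstack \cite[Theorem~A]{FKP}. The smooth supercurves form a dense open
substack $\M_{g,n,r}$. Trailing zero indices are omitted. The bosonic truncations
of $\M_{g,n}^\eps$ and $\Mb_{g,n}^\eps$ are the stacks $\cS_{g,n}^\eps$ and
$\Sb_{g,n}^\eps$ of smooth and stable pointed spin curves. They are smooth and
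connected; see \cite{Cornalba}. We identify a spin curve $(C,L)$ with the split
supercurve whose structure sheaf is $\cO_C\oplus L$.

Two NS punctures on a stable supercurve, possibly disconnected, can be glued to
an NS node \cite[Section~7]{FKP}. Thus $\gamma$ and $\nu$ extend to the
compactifications, and they are also defined in the presence of further
punctures. We write $X\cup Y$ for $\gamma(X,Y)$. Parities multiply under $\gamma$
and are preserved by $\nu$.

Let $f$ be a holomorphic function on an open substack $U$ of a moduli stack. To
each family $X\to S$ with fibres in $U$ it assigns a function $f(X)$ on $S$. This
function depends only on the isomorphism class of the family, and its formation
commutes with base change.

\subsection{The factorization identities}

Let $\pi$ be the projection from the universal supercurve, and put
$\Ber_1:=\Ber R\pi_*\cO$. Let $\Delta_{\mathrm{NS}}$ and $\Delta_{\mathrm R}$ be
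the NS and Ramond boundary divisors. Set
\[
 \cK_g:=\Ber\bigl(\Omega^1_{\Mb_g}\bigr)
 (2\Delta_{\mathrm{NS}}+\Delta_{\mathrm R})\otimes\Ber_1^{-5}.
\]
We keep the notation $\cK_g$ for the pullback of this bundle to $\M_{g,n}$, and
likewise for its sections.

\begin{theorem}[Felder--Kazhdan--Polishchuk]\label{thm:FKP}
For $g\geq2$, the form $\Psi_g$ extends to a nowhere vanishing section of $\cK_g$
over $\Mb_g$. For $g,h\geq2$, taking the leading coefficient along an NS boundary
divisor gives isomorphisms
\[
 \gamma^*\cK_{g+h}\simeq\cK_g\boxtimes\cK_h,
 \qquad
 \nu^*\cK_{g+1}\simeq\cK_g
\]
over $\M_{g,1}\times\M_{h,1}$ and $\M_{g,2}$ respectively. Under these
isomorphisms,
\[
 \gamma^*\Psi_{g+h}=\pm\Psi_g\boxtimes\Psi_h,
 \qquad
 \nu^*\Psi_{g+1}=\pm\Psi_g .
\]
\end{theorem}

This is \cite[Theorems~B and~C]{FKP}; see also
\cite[Sections~4.1 and~4.3]{WittenMeasures}. We absorb the signs into the two
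isomorphisms. If $s_g=f_g\Psi_g$, the factorization identities for the sections
$s_g$ then become identities between functions:
\begin{align}
 f_{g+h}(X\cup Y)&=f_g(X)\,f_h(Y),\label{eq:sep}\\
 f_{g+1}\bigl(\nu(X,P,P')\bigr)&=f_g(X).\label{eq:nonsep}
\end{align}
On the right-hand sides the punctures are forgotten. No other property of
$\Psi_g$ will be used.

\section{A compact family without affine or projective connections}
\label{sec:family}

Fix $h\geq3$ and a parity $\eta$. We use the classical fact that the Satake
compactification of $M_h$ is projective, that the Hodge class $\lambda$ is ample
on it, and that its boundary has codimension at least two; see
\cite[Section~2.C]{HM}.

\begin{lemma}\label{lem:family}
\leavevmode
\begin{enumerate}
\item Every holomorphic function on $\cS_{h,1}^\eta$ is constant.
\item There is a smooth family $p:B\to A$ of curves of genus $h$ over a smooth
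connected projective curve, with a line bundle $L$ such that
$L^2\simeq\omega_{B/A}$, the fibres have parity $\eta$, and $c_1(L)^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A holomorphic function on $M_h$ extends to the normalization of the Satake
compactification, so it is constant. A function on $\cS_{h,1}^\eta$ descends to
$\cS_h^\eta$, because the fibres of the forgetful map are compact and connected.
The elementary symmetric functions of its values at the spin structures of parity
$\eta$ on a curve are holomorphic on $M_h$. Hence the function takes finitely
many values, and it is constant by connectedness.

For the second assertion, cut the Satake compactification by general hyperplanes.
This gives a complete curve in $M_h$. Its preimage in $\cS_h^\eta$ is a proper
one-dimensional Deligne--Mumford stack, and so it receives a non-constant
morphism from a smooth connected projective curve $A$. Let $(B\to A,L)$ be the
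corresponding family. Mumford's relation $c_1(\omega_{B/A})^2=12\deg_A\lambda$
gives $c_1(L)^2=3\deg_A\lambda>0$.
\end{proof}

We fix this family. By a \emph{relative coordinate} we mean a holomorphic
function $x$ on an open subset of $B$ which is a local coordinate on each fibre
of $p$. For two relative coordinates $x$ and $\tilde x$, put
\begin{equation}\label{eq:cab}
 c:=\partial_x\tilde x,
 \qquad
 a:=\frac{\partial_xc}{2c},
 \qquad
 b:=\frac{\partial_x^2c}{6c}-a^2=\frac16\{\tilde x,x\}.
\end{equation}
Here derivatives are taken along the fibres, and $\{\tilde x,x\}$ is the
Schwarzian derivative.

\begin{proposition}\label{prop:no-connections}
Let $V$ be a finite-dimensional complex vector space, and let $v\in V$.
\begin{enumerate}
\item Suppose that each relative coordinate $x$ is assigned a $V$-valued
holomorphic function $E_x$ on its domain, and that $cE_{\tilde x}=E_x+av$ on
overlaps. Then $v=0$.
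\item Suppose that each relative coordinate $x$ is assigned a $V$-valued
holomorphic function $Q_x$ on its domain, and that $c^2Q_{\tilde x}=Q_x+bv$ on
overlaps. Then $v=0$.
\end{enumerate}
\end{proposition}

Both assertions are classical; for the second, compare \cite{ZT}. We include the
proofs. The second one is Bott's vanishing argument \cite{Bott}.

\begin{proof}
Applying linear forms, we may assume that $V=\C$.

For (1), restrict to a fibre $C$, and choose a non-zero holomorphic differential
$u_x\,dx$ on $C$. Since $u_x=cu_{\tilde x}$, we have
$d\log u_x=d\log u_{\tilde x}+2a\,dx$. Therefore the local forms
\[
 E_x\,dx+\tfrac12v\,d\log u_x
\]
glue to a meromorphic differential on $C$. The sum of its residues is $(h-1)v$.
Hence $v=0$.

For (2), suppose that $v\neq0$, and put $P_x:=-6Q_x/v$. Then
$P_x=c^2P_{\tilde x}+\{\tilde x,x\}$. This is the condition for the operators
$\partial_x^2+\frac12P_x$ to glue to a relative differential operator
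$L^{-1}\to L^3$. This operator defines a holomorphic connection along the fibres
of $p$ on the bundle $J$ of relative one-jets of $L^{-1}$. The jet sequence
\[
 0\longrightarrow L\longrightarrow J\longrightarrow L^{-1}\longrightarrow0
\]
gives $\ch_2(J)=c_1(L)^2>0$.

Locally on $B$, extend the relative connection to a holomorphic connection. Patch
these extensions by a partition of unity. If $\tau$ is a local coordinate on $A$,
the resulting smooth connection differs locally from a holomorphic one by
$\beta\,d\tau$, where $\beta$ is a smooth endomorphism of $J$. Its curvature
$\Theta$ is thus the sum of $\bar\partial\beta\wedge d\tau$ and a form of type
$(2,0)$. Since $B$ is a surface, both terms are divisible by $d\tau$.
Consequently $\Theta\wedge\Theta=0$, and $\ch_2(J)=0$. This contradiction proves
that $v=0$.
\end{proof}

\section{The Neveu--Schwarz plumbing expansion}\label{sec:plumbing}

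Fix a stable type $(g,n+1,r)$, with no restriction on $g$, and a connected open
substack $W\subset\M_{g,n+1,r}$. We denote the last NS puncture by $P$. The
letter $\Lambda$ stands for a finite-dimensional local supercommutative
$\C$-algebra.

\subsection{Framed supercurves and regluing}

\begin{definition}
A \emph{framed supercurve} over $\Lambda$ is an object $X\in W(\Lambda)$ together
with a germ of superconformal coordinates $(z|\theta)$ in which $P$ is given by
$z=\theta=0$.
\end{definition}

Choose $\rho>0$ such that the coordinates are defined for $|z|<3\rho$ and this
disc contains no other puncture. Put $\mathbb A:=\{\rho<|z|<2\rho\}$. Let $\Phi$
be a superconformal map, defined near the closure of $\mathbb A$, whose reduction
is close to the identity. Remove $\{|z|\leq\rho\}$ from $X$, and glue in a disc
with coordinates $(z_1|\theta_1)$ by the rule
\[
 (z_1|\theta_1)=\Phi(z|\theta)\qquad\text{on }\mathbb A .
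\]
Place $P$ at the origin of the new disc. We obtain a framed supercurve $X^\Phi$.
The construction works in holomorphic families, and
$(X^\Phi)^{\Phi'}=X^{\Phi'\circ\Phi}$. For an ordinary holomorphic map $\phi$
close to the identity, $X^\phi$ denotes the regluing by
$\bigl(\phi(z)\,|\,\theta\sqrt{\phi'(z)}\bigr)$, where the square root is close
to $1$.

For $m\in\Z$ and $k\in\frac12+\Z$, consider the superconformal vector fields
\[
 \sL_m:=z^{m+1}\partial_z+\tfrac{m+1}2z^m\theta\partial_\theta,
 \qquad
 \sG_k:=z^{k+1/2}(\partial_\theta-\theta\partial_z).
\]
They span a Lie superalgebra $\mathfrak w$, in which
\begin{equation}\label{eq:brackets}
 [\sL_m,\sL_{m'}]=(m'-m)\sL_{m+m'},
 \qquad
 [\sL_m,\sG_k]=\bigl(k-\tfrac m2\bigr)\sG_{m+k}.
\end{equation}
Let $\xi\in\mathfrak w$ be homogeneous, and let $e$ be a new variable of the same
parity with $e^2=0$. For a function $H$ of framed supercurves, compatible with
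base change, define $\delta_\xi H(X)\in\Lambda$ by
\[
 H(X^{1+e\xi})=H(X)+e\,\delta_\xi H(X)\qquad\text{in }\Lambda[e].
\]
We abbreviate $\delta_1:=\delta_{\sL_{-1}}$ and $\delta_2:=\delta_{\sL_{-2}}$.
Thus
\[
 \delta_1H(X)=\frac d{du}\Big|_{u=0}H(X^{z+u}),
 \qquad
 \delta_2H(X)=\frac d{du}\Big|_{u=0}H(X^{z+u/z}).
\]

The next lemma uses the infinitesimal action of $\mathfrak w$ on framed
supercurves, as in \cite{Manin,Maxwell}.

\begin{lemma}\label{lem:generate}
Let $H$ be a holomorphic function on $W$. Suppose that
$\delta_1H(X)=\delta_2H(X)=0$ for every framed supercurve $X$ over every
$\Lambda$. Then $H$ is constant.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subset\mathfrak w$ be the span of the homogeneous elements $\xi$
such that $\delta_\xi H$ vanishes on all framed supercurves over all $\Lambda$.
Let $\xi,\xi'$ be two such elements. Over $\Lambda[e,e']$, regluing by
$1\pm e\xi$ or by $1\pm e'\xi'$ does not change the value of $H$. The same is
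then true for their commutator $1\pm ee'[\xi,\xi']$. Hence
$ee'\,\delta_{[\xi,\xi']}H(X)=0$, and $\mathfrak k$ is a subalgebra.

The fields $\sL_m$ with $m\geq0$ and $\sG_k$ with $k\geq\frac12$ are regular and
vanish at $P$. Regluing by them changes only the frame, so they lie in
$\mathfrak k$. By hypothesis $\sL_{-1},\sL_{-2}\in\mathfrak k$. By
\eqref{eq:brackets},
\[
 [\sL_{-1},\sL_{-m}]=(1-m)\sL_{-m-1},
 \qquad
 [\sL_{-m},\sG_{1/2}]=\tfrac{m+1}2\sG_{1/2-m}.
\]
It follows that $\mathfrak k=\mathfrak w$.

Each $X^{1+e\xi}$ defines a tangent vector to $W$ at $X$, and $dH$ takes the
value $\delta_\xi H(X)=0$ on it. We claim that these vectors generate the tangent
module at $X$. By Nakayama's lemma, it suffices to treat $\Lambda=\C$. In that
case the tangent space is
\[
 H^1(C,\mathcal A^+)\oplus H^1(C,\mathcal A^-),
\]
where $C$ is the underlying curve and the line bundles $\mathcal A^\pm$ are the
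even and odd parts of the sheaf of infinitesimal automorphisms of the punctured
supercurve \cite{FKP}. Since $C\setminus\{P\}$ is affine, both groups are spanned
by principal parts at $P$. These are combinations of the $\sL_m$ with $m<0$ and
the $\sG_k$ with $k<0$, which proves the claim.

Thus $dH$ vanishes at every $\Lambda$-point of $W$, and so $dH=0$. Since $W$ is
smooth and connected, $H$ is constant.
\end{proof}

\subsection{The expansion in the smoothing parameter}

Let $X$ be a framed supercurve over $\Lambda$. Let $Y=(C,L,y)$ be a pointed spin
curve, and let $w$ be a local coordinate on $C$ centred at $y$. A square root
$\zeta$ of $dw$ completes $w$ to superconformal coordinates $(w|\zeta)$ on $Y$.
The standard smoothing of an NS node \cite{FKP,WittenNotes} is
\begin{equation}\label{eq:node}
 zw=-t^2,\qquad z\zeta=t\theta,\qquad w\theta=-t\zeta,\qquad\theta\zeta=0 .
\end{equation}
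It gives a holomorphic family $\Pl(X,Y,w,t)$ of stable supercurves, defined for
small $|t|$, with central fibre $X\cup Y$. This family also depends
holomorphically on $X$ and on $(Y,w)$.

Put $q:=-t^2$. For small $t\neq0$, the fibre is obtained by attaching
$X\setminus\{|z|\leq\rho\}$ to the complement of a small disc in $Y$, by the map
\begin{equation}\label{eq:attach}
 (w|\zeta)=(q/z\,|\,t\theta/z)\qquad\text{on }\mathbb A .
\end{equation}

Now let $f$ be a holomorphic function on an open substack of $\Mb_{g+h,n,r}$
which contains $\gamma(W\times\cS_{h,1}^\eta)$, and let $Y\in\cS_{h,1}^\eta$.

\begin{lemma}\label{lem:even}
The function $f(\Pl(X,Y,w,t))$ is even in $t$ and does not depend on the choice
of $\zeta$. It has an expansion
\[
 f\bigl(\Pl(X,Y,w,t)\bigr)=F_0(X)+qF_1(X,w)+q^2F_2(X,w)+O(q^3),
\]
where $F_0$ is a holomorphic function on $W$ which does not depend on $Y$.
Moreover, $F_j(X,cw)=c^{-j}F_j(X,w)$ for $c\in\C^*$ and $j=1,2$.
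\end{lemma}

Here the dependence of $F_1$ and $F_2$ on $Y$ is implicit in the coordinate $w$.

\begin{proof}
The automorphism $-1$ of $L$ fixes $y$ and $w$, and sends $\zeta$ to $-\zeta$.
Hence the isomorphism class of the family does not depend on $\zeta$. Since
\eqref{eq:node} is invariant under $(\zeta,t)\mapsto(-\zeta,-t)$, the function is
even in $t$.

The constant term is $f(X\cup Y)$. For fixed $X$, this is a $\Lambda$-valued
holomorphic function of $Y\in\cS_{h,1}^\eta$. It is constant by
Lemma~\ref{lem:family}(1).

Finally, the equations \eqref{eq:node} for $(cw|\sqrt c\,\zeta)$ and $t$ are the
same as those for $(w|\zeta)$ and $t/\sqrt c$. This gives the last assertion.
\end{proof}

\subsection{Change of coordinate on the tail}

\begin{proposition}\label{prop:change}
Let $w$ and $\hat w$ be local coordinates centred at $y$ such that
\[
 \frac1w=\frac1{\hat w}+a+b\hat w+O(\hat w^2),\qquad a,b\in\C .
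\]
Then
\begin{align*}
 F_1(X,\hat w)&=F_1(X,w)+a\,\delta_1F_0(X),\\
 F_2(X,\hat w)&=F_2(X,w)+a\,\delta_1F_1(X,w)
   +\tfrac12a^2\,\delta_1^2F_0(X)+b\,\delta_2F_0(X).
\end{align*}
\end{proposition}

\begin{proof}
Choose the odd coordinates so that $\zeta=\hat\zeta\sqrt{dw/d\hat w}$, with the
square root equal to $1$ at $y$. Let $t\neq0$ be small. In $\Pl(X,Y,\hat w,t)$
the annulus $\mathbb A$ is attached to $Y$ by
$(\hat w|\hat\zeta)=(q/z\,|\,t\theta/z)$. On $\mathbb A$ we therefore have
$q/w=\phi_q(z)$, where
\[
 \phi_q(z)=z+aq+\frac{bq^2}z+q^3R(z,q)
\]
and $R$ is holomorphic near $\overline{\mathbb A}\times\{0\}$. The chain rule
gives
\[
 \phi_q'(z)=\frac{\phi_q(z)^2}{z^2}\,\frac{dw}{d\hat w}.
\]
Put $(z_1|\theta_1):=\bigl(\phi_q(z)\,|\,\theta\sqrt{\phi_q'(z)}\bigr)$. Then the
attaching map reads
\[
 w=\frac q{z_1},
 \qquad
 \zeta=\frac{t\theta}z\sqrt{\frac{dw}{d\hat w}}=\frac{t\theta_1}{z_1}.
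\]
This is the map \eqref{eq:attach} for the framed supercurve $X^{\phi_q}$ and the
coordinate $w$. Hence
\begin{equation}\label{eq:transfer}
 f\bigl(\Pl(X,Y,\hat w,t)\bigr)=f\bigl(\Pl(X^{\phi_q},Y,w,t)\bigr).
\end{equation}
Both sides are holomorphic at $t=0$, so their Taylor series agree.

To expand the right-hand side, reglue $X$ by
$z+u_1+u_2/z+u_3R(z,q)$, with independent parameters $u_1,u_2,u_3$. The value of
$f$ on the resulting plumbed family is holomorphic in $(u_1,u_2,u_3,q)$ near the
origin. Substitute $(u_1,u_2,u_3)=(aq,bq^2,q^3)$. Modulo $q^3$ we obtain
\[
 F_0+aq\,\delta_1F_0+\tfrac12a^2q^2\,\delta_1^2F_0+bq^2\,\delta_2F_0
 +q\bigl(F_1+aq\,\delta_1F_1\bigr)+q^2F_2,
\]
with all terms evaluated at $(X,w)$. Here we used
$(X^{z+u})^{z+u'}=X^{z+u+u'}$ to identify the second derivative in $u_1$ with
$\delta_1^2$. The proposition follows by comparing coefficients in
\eqref{eq:transfer}.
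\end{proof}

\section{The constancy of functions along the boundary}\label{sec:constant}

We now let the tail move in the family of Section~\ref{sec:family}.

\begin{theorem}\label{thm:constant}
Let $W\subset\M_{g,n+1,r}$ be a connected open substack, let $h\geq3$, and let
$\eta\in\{+,-\}$. Let $f$ be a holomorphic function on an open substack of
$\Mb_{g+h,n,r}$ containing $\gamma(W\times\cS_{h,1}^\eta)$. Then the pullback of
$f$ to the superstack $W\times\cS_{h,1}^\eta$ is a complex constant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:even}, the pullback is the function $F_0$ on $W$. By
Lemma~\ref{lem:generate}, it suffices to show that $\delta_1F_0$ and
$\delta_2F_0$ vanish on every framed supercurve $X$ over every $\Lambda$.

Let $(p:B\to A,L)$ be the family of Lemma~\ref{lem:family}(2). A point $y\in B$
determines a pointed spin curve, namely the fibre through $y$ marked at $y$. A
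relative coordinate $x$ gives the centred coordinate $x-x(y)$ on this curve.
Define
\begin{align*}
 E_x(y)&:=F_1\bigl(X,x-x(y)\bigr),\\
 S_x(y)&:=\delta_1F_1\bigl(X,x-x(y)\bigr),\\
 T_x(y)&:=F_2\bigl(X,x-x(y)\bigr).
\end{align*}
These are $\Lambda$-valued holomorphic functions on the domain of $x$ in $B$.

Let $\tilde x$ be another relative coordinate, and let $c,a,b$ be the functions
\eqref{eq:cab}, evaluated at $y$. Put $w:=x-x(y)$ and
$\hat w:=(\tilde x-\tilde x(y))/c$. Taylor's formula gives
\[
 \hat w=w+aw^2+(b+a^2)w^3+O(w^4),
\]
and therefore
\[
 \frac1w=\frac1{\hat w}+a+b\hat w+O(\hat w^2).
\]
By Lemma~\ref{lem:even}, $F_1(X,\hat w)=cE_{\tilde x}(y)$ and
$F_2(X,\hat w)=c^2T_{\tilde x}(y)$. Thus Proposition~\ref{prop:change} becomes
\begin{align}
 cE_{\tilde x}&=E_x+a\,\delta_1F_0(X),\label{eq:first}\\
 c^2T_{\tilde x}&=T_x+aS_x+\tfrac12a^2\,\delta_1^2F_0(X)+b\,\delta_2F_0(X).
 \label{eq:second}
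\end{align}
The derivatives of $F_0$ in these formulas are elements of $\Lambda$ which do not
depend on $y$.

\smallskip
\noindent\emph{First order.}
Apply Proposition~\ref{prop:no-connections}(1) to \eqref{eq:first}, with
$V=\Lambda$. It gives $\delta_1F_0(X)=0$. This holds for every framed supercurve,
in particular for $X^{z+u}$ with $u$ small. Differentiating in $u$, we get
$\delta_1^2F_0(X)=0$. Similarly, \eqref{eq:first} for $X^{z+u}$ now reads
$cE_{\tilde x}=E_x$, and its derivative in $u$ is
\begin{equation}\label{eq:S}
 cS_{\tilde x}=S_x .
\end{equation}

\smallskip
\noindent\emph{Second order.}
Differentiate \eqref{eq:S} along the fibres of $p$. Since
$\partial_x=c\,\partial_{\tilde x}$ and $\partial_xc=2ac$, we find
\[
 c^2\,\partial_{\tilde x}S_{\tilde x}=\partial_xS_x-2aS_x .
\]
Set $Q_x:=T_x+\frac12\partial_xS_x$. Adding one half of the last identity to
\eqref{eq:second} cancels the term $aS_x$, and leaves
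\[
 c^2Q_{\tilde x}=Q_x+b\,\delta_2F_0(X).
\]
Proposition~\ref{prop:no-connections}(2) gives $\delta_2F_0(X)=0$.
\end{proof}

\begin{corollary}\label{cor:any}
Let $s$ and $s'$ be nowhere vanishing holomorphic sections of a line bundle on
$\Mb_{g+3,n,r}$, and let $Y$ be a smooth one-pointed spin curve of genus three.
Then the pullbacks of $s$ and $s'$ under $X\mapsto X\cup Y$ are proportional on
each component of $\M_{g,n+1,r}$. In particular, for $g\geq2$, every
trivialization of $\cK_{g+3}$ pulls back to a constant multiple of $\Psi_g$ on
each component of $\M_{g,1}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:constant} to $s'/s$. For the last assertion, take
$s=\Psi_{g+3}$ and use Theorem~\ref{thm:FKP}.
\end{proof}

\section{A nilpotent function on the even component}\label{sec:nilpotent}

We next show that some condition at the boundary is necessary.

\begin{proposition}\label{prop:nilpotent}
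For every $g\geq2$, there is a non-zero even holomorphic function $\varphi$ on
$\M_g^+$ with $\varphi^2=0$.
\end{proposition}

\begin{proof}
Let $(\pi:\mathcal C\to\cS_g^+,L)$ be the universal spin curve, and put
$D_k:=\det R\pi_*L^k$. Let $\cJ\subset\cO_{\M_g^+}$ be the ideal generated by the
odd functions. The odd cotangent bundle $\cJ/\cJ^2$ is $\pi_*L^3$, of rank $2g-2$
\cite[Section~3.2]{DW}. Hence $\cJ^{2g-1}=0$ and $\cJ^{2g-2}\simeq D_3$. It is
therefore enough to find a non-zero section of $D_3$ over $\cS_g^+$.

The Deligne pairing is bimultiplicative \cite{Deligne}, so
$\langle L^2,L\rangle\simeq\langle L,L\rangle^2$. In terms of determinants of
cohomology, this says that
\[
 D_3\otimes D_2^{-1}\otimes D_1^{-1}\otimes D_0
 \simeq\bigl(D_2\otimes D_1^{-2}\otimes D_0\bigr)^2 .
\]
Both $D_0$ and $D_2$ are isomorphic to the Hodge line bundle $\lambda$. Thus
\[
 D_3\simeq\lambda^4\otimes D_1^{-3}.
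\]

Since $L$ has Euler characteristic zero on the fibres, $D_1^{-1}$ has a canonical
determinant section $\vartheta$. It is non-zero exactly where $H^0(C,L)=0$, and
this holds at the general point of $\cS_g^+$. The theta series $\Theta_{E_8}$ of
the $E_8$ lattice is a Siegel modular form of weight four, and so it gives a
section of $\lambda^4$. At a diagonal period matrix its value is
$\prod_iE_4(\tau_i)$, where $E_4$ is the Eisenstein series. Diagonal matrices lie
in the closure of the Jacobian locus, so this section does not vanish
identically. We take $\varphi:=\Theta_{E_8}\,\vartheta^3$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section we write $s_k=f_k\Psi_k$. By Theorem~\ref{thm:FKP}, $f_k$
is a holomorphic function wherever $s_k$ is defined.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion, choose a pointed spin curve $Y\in\cS_{h,1}^\eta$ with
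$f_h(Y)\neq0$. By \eqref{eq:sep},
\[
 f_g(X)=f_h(Y)^{-1}f_{g+h}(X\cup Y)\qquad\text{on }\M_{g,1}^\eps .
\]
The right-hand side is constant by Theorem~\ref{thm:constant}. Since
$\M_{g,1}^\eps\to\M_g^\eps$ is smooth and surjective, $f_g$ is constant.

\smallskip

For the second assertion, let $k=g+1$ or $k=g+2$. Consider the open substack of
$\Mb_{k,2}^\eps$ formed by the supercurves which remain stable when both
punctures are forgotten. The functions $f_{k+1}(\nu(X,P,P'))$ and $f_k(X)$ are
holomorphic on this smooth superstack. By \eqref{eq:nonsep} they agree on a dense
open substack, and hence everywhere. We may therefore apply \eqref{eq:nonsep}
three times in succession. If $X'$ is obtained from a smooth supercurve $X$ of
genus $g$ and parity $\eps$ by gluing six disjoint NS punctures in pairs, then
\begin{equation}\label{eq:three}
 f_{g+3}(X')=f_g(X).
\end{equation}

Let $Y_0\in\Sb_{3,1}^+$ be the following stable spin curve. Take $\mathbf P^1$
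with coordinate $w$ and its unique spin structure, mark the point $w=0$, and glue
the points $w=1,\dots,6$ in pairs to form three NS nodes. The parity is even
because the spin sheaf has no sections. Let $X$ be a framed supercurve in
$\M_{g,1}^\eps(\Lambda)$. For small $t\neq0$, formula \eqref{eq:attach} shows
that $\Pl(X,Y_0,w,t)$ is $X$ with the six points $(z|\theta)=(q/j\,|\,0)$ glued
in pairs. Apply \eqref{eq:three} and let $t\to0$. This gives
\[
 f_g(X)=f_{g+3}(X\cup Y_0).
\]
The stack $\Sb_{3,1}^+$ is proper, reduced and connected. Hence the
$\Lambda$-valued function $Y\mapsto f_{g+3}(X\cup Y)$ on it is constant, and we
may replace $Y_0$ by a fixed smooth $Y\in\cS_{3,1}^+$. By
Theorem~\ref{thm:constant}, the value $f_{g+3}(X\cup Y)$ is a complex number
independent of $X$. Therefore $f_g$ is constant.

\smallskip

For the third assertion, take $(1+\varphi)\Psi_g$, with $\varphi$ as in
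Proposition~\ref{prop:nilpotent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}(2), each $f_g$ is constant on $\M_g^\eps$, and hence on
$\Mb_g^\eps$. By \eqref{eq:nonsep}, its value $c^\eps$ does not depend on $g$.
Identity \eqref{eq:sep} is then equivalent to
\[
 c^+=(c^+)^2=(c^-)^2,\qquad c^-=c^+c^- .
\]
The non-zero solutions are $(c^+,c^-)=(1,1)$ and $(c^+,c^-)=(1,-1)$. Conversely,
both pairs satisfy \eqref{eq:sep} and \eqref{eq:nonsep}.
\end{proof}

\end{document}
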